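\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{tha}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@subsection\makeatother
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\PS}{\mathcal P_{\Sigma}}
\newcommand{\La}{\Lambda}
\newcommand{\bK}{\overline{K}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\map}{\operatorname{map}}
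\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\ho}{\operatorname{ho}}
\begin{document}
\title{Lifting objects along arbitrary spherical functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T:\C\to\D$ be a functor which preserves colimits and models. We split the problem of lifting an object along $T$ into a base change problem for chain complexes and an obstruction theory with one class in each degree. This describes the moduli space of all lifts, with no further hypothesis on $T$. Examples include rationalization, and the suspension of spaces with any fundamental group.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{lift} of an object $G$ along a functor $T:\C\to\D$ between homotopy theories is an object $X\in\C$ together with an equivalence $TX\simeq G$. Each of the following questions asks for the list of all lifts:
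\begin{enumerate}
\item[a)] Which simply-connected spaces have a prescribed rationalization?
\item[b)] Which connected spaces, with any fundamental group, have a prescribed suspension?
\item[c)] Given a ring map $R\to S$, which simplicial $R$-algebras yield a prescribed simplicial $S$-algebra?
\item[d)] Which simplicial spaces realize a prescribed simplicial $\Pi$-algebra?
\end{enumerate}

In all four cases the categories are generated by certain homotopy cogroups, the \emph{models}, and $T$ is \emph{spherical}: it preserves colimits and models. Blanc constructed an obstruction theory for those spherical functors which are \emph{special} \cite[Thm.~6.8]{Bl}. This condition requires $T$ to identify the coefficient modules and the cohomology groups of the two categories. It holds in d), and in general it fails in a), b) and c). Our purpose is to remove it.

A new ingredient is needed, since the cohomology of $G$ no longer decides whether $G$ lifts (\S\ref{slimits}). Every $X\in\C$ has a $\Pi$-algebra $\La=\pi_0X$ and an augmented chain complex $QX$ of $\La$-modules, and $T$ acts on the latter by extension of scalars. So a lift of $G$ determines an \emph{algebraic lift} $(\La,C)$ of the pair $(\pi_0G,QG)$. We show that the rest of the problem is linear. Its coefficients are $\La$-modules $\Gamma_nX$ which compare the Whitehead $\Gamma$-groups of the two categories, in an exact sequence
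\begin{equation}\label{eintro}
\dotsb\to\Gamma^{\D}_{n+1}TX\to\Gamma_nX\to\Gamma^{\C}_nX\to\Gamma^{\D}_nTX\to\dotsb.
\end{equation}

\begin{tha}
Let $T:\C\to\D$ be any spherical functor between spherical categories, and let $(\La,C)$ be an algebraic lift of $G\in\D$. The moduli space of lifts of $G$ inducing $(\La,C)$ is the limit of a tower
$$\dotsb\to\R_1\to\R_0\to\R_{-1}\simeq\ast,$$
where $\R_n$ is a moduli space of relative Postnikov sections in $\C$. For $Y\in\R_n$:
\begin{itemize}
\item $Y$ extends to $\R_{n+1}$ if and only if a class $\chi(Y)\in H^{n+3}(C;\Gamma_{n+1}Y)$ vanishes;
\item in that case the fiber over $Y$ is $\map(C,\Gamma_{n+1}Y[n+2])$, and the extensions of $Y$ form a torsor under $H^{n+2}(C;\Gamma_{n+1}Y)$.
\end{itemize}
If $T$ induces an equivalence on $\Pi$-algebras, then $G$ has a unique algebraic lift, $\Gamma_\ast$ is the functor of \cite{Bl}, and these groups are cohomology groups of $G$.
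\end{tha}

This is Theorem \ref{tmain} together with Corollary \ref{cspecial}. Even in the last case it sharpens \cite{Bl}, where each choice involves a second cohomology class (Remark \ref{rsecond}).

We prove somewhat more. If $\pi_0X$ is replaced by the $1$-type of $X$, the models need not be cogroups, so the theorem covers every morphism of algebraic theories. There is also a version for an arbitrary left adjoint, with a spectrum object in place of $C$ (Proposition \ref{pleft}). We do not solve the algebraic lifting problem itself, and, as in \cite{Bl}, the coefficients may depend on earlier choices.

\subsection{Related work}
The case $\D=\ast$ is the problem of realizing a chain complex. It goes back to Whitehead \cite{W}, and was solved in great generality, on the level of homotopy categories, by Baues \cite[Ch.~VI]{Ba}. One could use that theory twice, first to realize $C$ by some $X$, and then to realize a chain equivalence by a map $TX\to G$. The coefficients would then be all of $\Gamma^{\C}_\ast$ and $\Gamma^{\D}_\ast$, even when $T$ is the identity. Here only their difference \eqref{eintro} appears.

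Our inductive step kills the lowest homology of a mapping cone by a twisted principal fibration. For spaces this device was used by Dror \cite{D} and Smith \cite{Sm}. Towers of moduli spaces of this kind are due to Blanc, Dwyer and Goerss \cite{BDG}, for the realization of a $\Pi$-algebra; see also \cite{P}. One for special functors is outlined in \cite[\S6]{Bl}. Hurewicz theorems like that of Section \ref{cchains} appear in \cite{Ba} and \cite{Sc}.

The closest recent result is that of Balderrama and Pstr\k{a}gowski \cite{BP}. They decompose the moduli of lifts along the truncations of a (possibly infinitary) Malcev theory, and along linear extensions of such theories. Their tower filters the theory rather than the objects, and its obstruction groups do not depend on earlier choices. The functors in question are surjective on homotopy classes of maps between models, which excludes a) and, in general, c). We need neither surjectivity nor the Malcev condition.

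\subsection{Notation and conventions}
We work with $\infty$-categories \cite{L1}, so all limits and colimits are homotopy invariant. The \emph{space} of objects of a given kind is the $\infty$-groupoid which they form; it may be large.

A map of spaces is \emph{$k$-connected} if its fibers are $(k-1)$-connected, and \emph{$k$-truncated} if its fibers are $k$-types. For $k=-1$ the latter means that they are empty or contractible. A chain complex is \emph{$k$-connective} if its homology vanishes below degree $k$. A chain map is \emph{$k$-connected} if its cofiber is $(k+1)$-connective. We write $M[m]$ for a module $M$ placed in degree $m$.

\subsection{Organization}
Section \ref{ccat} introduces the categories, and Section \ref{cchains} their chains and $k$-invariants. In Section \ref{cfun} we define algebraic lifts and construct \eqref{eintro}. The inductive step is carried out in Section \ref{cpost}, and the main theorem is assembled in Section \ref{cfib}. Section \ref{capp} contains examples.

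\section{Spherical categories}\label{ccat}

\begin{defn}
An \emph{algebraic category} is the category $\C=\PS(\A)$ of presheaves of spaces on $\A$ which take finite coproducts to products, where $\A$ is a small $\infty$-category with finite coproducts. The objects of $\A\subseteq\C$ are the \emph{models}. We call $\C$ \emph{spherical} if every model admits a cogroup structure in $\ho\A$.
\end{defn}

Such a category is presentable, and its limits are computed objectwise. Colimit-preserving functors from $\C$ to a cocomplete category correspond to functors on $\A$ which preserve finite coproducts \cite[5.5.8.10, 5.5.8.15]{L1}.

\begin{example}
Simplicial groups, rings and Lie algebras form spherical categories, as do connective spectra. So do pointed $(r-1)$-connected spaces, for $r\geq1$, with the finite wedges of $r$-spheres as models. Finite wedges of spheres of all positive dimensions give the $\infty$-categorical form of the resolution model category of simplicial spaces \cite{P}. Together with diagram categories (\S\ref{sdiag}), this accounts for the resolution model categories listed in \cite[\S2]{Bl}. Simplicial monoids, and diagrams of unpointed spaces, form algebraic categories which are not spherical.
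\end{example}

\subsection{Postnikov sections}\label{spost}
A map in $\C$ is \emph{$k$-connected}, or \emph{$k$-truncated}, if it is so at every model. For $n\geq-1$, a map of spaces factors uniquely as an $(n+1)$-connected map followed by an $n$-truncated one, and this factorization commutes with finite products. We therefore get a factorization system on $\C$, written
$$X\to P_n(X/V)\to V.$$
When $V$ is terminal we write $P_nX$. The $0$-truncated objects are the \emph{$\Pi$-algebras}, and $P_0X=\pi_0X$. Right adjoints preserve truncated maps, so left adjoints between algebraic categories preserve $k$-connected maps.

The slice $\C_{/V}$ is the algebraic category $\PS(\A_{/V})$ (use \cite[5.1.6.12]{L1}). The value of $X\to V$ at $a:A\to V$ is the fiber $X_a$ of $X(A)\to V(A)$ over $a$. Postnikov towers of spaces converge, so $\C_{/V}$ is the limit of its subcategories of $n$-truncated objects along the functors $P_n(-/V)$.

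\subsection{Reduced objects and modules}
From now on we fix $e\in\{0,1\}$. The value $e=0$ is allowed only when the categories under discussion are spherical; this is the case stated in the Introduction.

Let $\La\in\C$ be $e$-truncated. We call $X\in\C_{/\La}$ \emph{reduced} if every $X_a$ is $e$-connected, that is, if $P_eX\to\La$ is an equivalence. Every map of reduced objects is $e$-connected.

A \emph{$\La$-module} is a presheaf of abelian groups on $\A_{/\La}$ which takes finite coproducts to products. For $e=0$ this is an abelian group object in $\Pi$-algebras over $\La$.

\begin{lemma}\label{lmod}
Let $f:X\to Y$ be a map of reduced objects, and let $i\geq1$. Then $\pi_i(Y_a,X_a)$ is an abelian group, canonically independent of the base point. These groups form a $\La$-module $\pi_i(Y,X)$.
\end{lemma}

For $i=1$ we mean the cokernel of $\pi_1X_a\to\pi_1Y_a$. We put $\pi_iX:=\pi_{i+1}(\La,X)$ for $i\geq1$.

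\begin{proof}
Homotopy groups commute with products, so only the first assertion needs proof. For $e=1$ it holds because $X_a$ and $Y_a$ are simply connected.

For $e=0$, the spaces $X_a$ and $Y_a$ are components of the $H$-groups $X(A)$ and $Y(A)$, and $f$ commutes with the multiplications. Left multiplication by $g\in X(A)$ and by $f(g)$ is thus a self-equivalence of the map $X(A)\to Y(A)$, depending continuously on $g$. Let $F_x$ be the fiber of this map through $x$. For fixed $x$ we obtain a continuous family of pointed equivalences $(F_x,x)\simeq(F_{gx},gx)$. Since $g\mapsto gx$ is an equivalence, the local system $x\mapsto\pi_{i-1}(F_x,x)$ on $X(A)$ is constant for $i\geq2$.

For $i=2$ its monodromy along loops in $F_x$ is conjugation, so $\pi_1F_x$ is abelian. Applying this to $X\to\La$ and $Y\to\La$ shows that $\pi_1X_a$ and $\pi_1Y_a$ are abelian, which settles the case $i=1$.
\end{proof}

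\section{Chains and $k$-invariants}\label{cchains}

\subsection{The chain functor}
The $\La$-modules form an abelian category, in which limits, cokernels and filtered colimits are computed objectwise. Hence evaluation at $a$ is corepresented by a compact projective module $\Omega_a$, and these modules generate. Let $\K_\La$ be the derived $\infty$-category of $\La$-modules.

The functor $a\mapsto\Omega_a$ preserves finite coproducts, so it extends to the left adjoint in a pair
$$Q:\C_{/\La}\rightleftarrows\K_\La:K,\qquad (KC)_a=\map(\Omega_a,C).$$
The values of $Q$ are $0$-connective, and $\pi_i(KC)_a=(H_iC)_a$. Thus $K0=\La$, and $K(M[m])$ is an Eilenberg--Mac~Lane object over $\La$. We set
$$H^m(C;M):=\pi_0\map(C,M[m]).$$
Then $H^m(X;M):=H^m(QX;M)$ is the Quillen cohomology of $X$. We also write $H_iX:=H_iQX$, and $H_i(Y,X):=H_i\cof(Qf)$ for a map $f:X\to Y$.

If $X$ and $Y$ are reduced, the unit induces a \emph{Hurewicz homomorphism} $h:\pi_i(Y,X)\to H_i(Y,X)$. It is compatible with the exact sequences of a triple.

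\begin{prop}\label{phur}
Let $f:X\to Y$ be a $k$-connected map of reduced objects, with $k\geq e$. Then $Qf$ is $k$-connected. Moreover $h:\pi_i(Y,X)\to H_i(Y,X)$ is bijective for $i=k+1$ and surjective for $i=k+2$.
\end{prop}

\begin{proof}
Let $Y/X$ be the pointed presheaf on $\A_{/\La}$ whose value at $a$ is the cofiber of $X_a\to Y_a$. For every module $M$ and $j\geq0$ we have
$$\map(\cof(Qf),M[j])\simeq\map_\ast(Y/X,K(M[j])),$$
where the right side is computed in pointed presheaves. The presheaf $Y/X$ is objectwise $k$-connected, with $\pi_{k+1}(Y/X)\cong\pi_{k+1}(Y,X)$. For $k=0$ this is van Kampen's theorem. For $k\geq1$ it is the classical relative Hurewicz theorem, since $\pi_1X_a$ acts trivially by Lemma \ref{lmod}.

So the displayed space is contractible for $j\leq k$, and $\cof(Qf)$ is $(k+1)$-connective. For $j=k+1$ we find that composition with $h$ is a bijection
$$\Hom(H_{k+1}(Y,X),M)\cong\Hom(\pi_{k+1}(Y,X),M).$$
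Hence $h$ is bijective in degree $k+1$.

Now factor $f$ as $X\to X'\to Y$, where $X'$ is formed by attaching a cell $a\otimes D^{k+1}$ along $a\otimes S^k$ for every $a$ and every class of maps $(D^{k+1},S^k)\to(Y_a,X_a)$. The map $X\to X'$ is left orthogonal to the $(k-1)$-truncated maps, so it is $k$-connected, and $X'$ is reduced. By construction $\pi_{k+1}(X',X)\to\pi_{k+1}(Y,X)$ is onto, so $X'\to Y$ is $(k+1)$-connected. The cofiber of $QX\to QX'$ is a sum of complexes $\Omega_a[k+1]$, so $H_{k+2}(X',X)=0$. We obtain a map of exact sequences
$$
\begin{array}{ccccccc}
&&\pi_{k+2}(Y,X)&\to&\pi_{k+2}(Y,X')&\to&\pi_{k+1}(X',X)\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H_{k+2}(Y,X)&\to&H_{k+2}(Y,X')&\to&H_{k+1}(X',X).
\end{array}
$$
The last two vertical maps are bijective by what we have shown. Therefore the first is onto.
\end{proof}

\begin{cor}\label{cwh}
A map $f:X\to Y$ of reduced objects is $k$-connected if and only if $Qf$ is. In particular, $f$ is an equivalence if $Qf$ is one.
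\end{cor}

\begin{proof}
Apply Proposition \ref{phur} to the lowest non-zero module $\pi_i(Y,X)$.
\end{proof}

For $u:QY\to D$ in $\K_\La$, let $Y_u:=Y\times_{KD}K0$ be the fiber of the adjoint map.

\begin{prop}\label{pkinv}
Let $Y$ be reduced and $k\geq e$. Then $u\mapsto Y_u$ is an equivalence between the following spaces:
\begin{enumerate}
\item[i.] the space of pairs $(M,u)$ of a module $M$ and a map $u:QY\to M[k+1]$, where for $k=e$ we require $\pi_{e+1}Y\to H_{e+1}Y\to M$ to be onto;
\item[ii.] the space of maps $Y'\to Y$ which are $k$-connected and $k$-truncated, with $Y'$ reduced.
\end{enumerate}
Moreover, $u$ induces $H_{k+1}(Y,Y_u)\cong M$, and $H_{k+2}(Y,Y_u)=0$.
\end{prop}

\begin{proof}
Consider the functor $Y'\mapsto\tau_{\leq k+1}\cof(QY'\to QY)$, from $\C_{/Y}$ to the category of $(k+1)$-truncated complexes $D$ under $QY$. Its right adjoint is $u\mapsto Y_u$, since both mapping spaces are the space of null-homotopies of $QY'\to QY\to D$.

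If $u$ is as in (i), then $(Y_u)_a$ is the fiber of a map $Y_a\to K(M_a,k+1)$, and it is $e$-connected. So $Y_u$ is as in (ii), with $\pi_{k+1}(Y,Y_u)=M$. If $Y'$ is as in (ii), Proposition \ref{phur} identifies its image under the left adjoint with $\pi_{k+1}(Y,Y')[k+1]$. For $k=e$ the map $\pi_{e+1}Y\to\pi_{e+1}(Y,Y')$ is onto, so this image is as in (i).

On these objects the unit induces the isomorphism $h$ on $\pi_{k+1}(Y,-)$, and the counit is left inverse to $h$. Both are therefore equivalences. Finally, $H_{k+2}(Y,Y_u)$ is a quotient of $\pi_{k+2}(Y,Y_u)=0$.
\end{proof}

\subsection{Augmented complexes}\label{saug}
Put $L_\La:=\tau_{\leq e+1}Q\La$. An \emph{augmented complex} is a complex $C$ with an $(e+1)$-connected map $\varepsilon:C\to L_\La$. For example, $QX$ is augmented when $X$ is reduced.

For $e=0$, the space $\map(L_\La,M[1])\simeq\map(\La,K(M[1]))$ is the groupoid of $M$-torsors in $\Pi$-algebras over $\La$. For groups $L_\La$ is the augmentation ideal, and for commutative rings it is the naive cotangent complex.

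We regard $Q$ as a functor to $(\K_\La)_{/L_\La}$. Its right adjoint is then
$$\bK C:=KC\times_{KL_\La}\La,$$
formed using the adjoint of $Q\La\to L_\La$. If $C$ is augmented, then $\bK C$ is reduced and $\pi_i\bK C=H_i\fib(\varepsilon)$ for $i>e$. This is the kernel of $H_{e+1}\varepsilon$ for $i=e+1$, and it is $H_iC$ for $i>e+1$.

For reduced $X$, Proposition \ref{phur} applied to $X\to\La$ gives an exact sequence
\begin{equation}\label{ehopf}
\pi_{e+1}X\to H_{e+1}X\to H_{e+1}\La\to0.
\end{equation}
Hence the unit $X\to\bK QX$ is $(e+1)$-connected. The \emph{Whitehead groups} of $X$ are the modules $\Gamma^{\C}_nX:=\pi_{n+1}(\bK QX,X)$.

\section{Spherical functors}\label{cfun}

\begin{defn}
Let $\C=\PS(\A)$ and $\D=\PS(\B)$. A functor $T:\C\to\D$ is \emph{spherical} if it preserves colimits and takes $\A$ into $\B$. We write $\R(G)$ for the space of lifts of $G\in\D$ along $T$.
\end{defn}

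Thus $T$ is prolonged from an arbitrary functor $\A\to\B$ preserving finite coproducts. Unlike \cite[\S4]{Bl}, we do not ask for a bijection on models, or for any condition on $\Pi$-algebras. The right adjoint of $T$ is given by $(UG)(A)=G(TA)$.

\subsection{Extension of scalars}
Let $\La\in\C$ be $e$-truncated, and put $\La':=P_eT\La$. Then $T$ induces a functor $\C_{/\La}\to\D_{/\La'}$, which preserves reduced objects by \S\ref{spost}. It restricts to $t:\A_{/\La}\to\B_{/\La'}$, and its right adjoint is $(t^\ast G)_a=G_{ta}$.

The same formula defines an exact functor $t^\ast$ on modules, whose left adjoint takes $\Omega_a$ to $\Omega_{ta}$. Let $\Phi:\K_\La\to\K_{\La'}$ be the derived functor of this left adjoint. It preserves $k$-connective complexes. We have $\Phi Q\simeq QT$, since both sides preserve colimits and they agree on $\A_{/\La}$.

The map $\Phi Q\La\simeq QT\La\to L_{\La'}$ factors uniquely through $\Phi L_\La$, because its target is $(e+1)$-truncated. So $\Phi$ takes complexes over $L_\La$ to complexes over $L_{\La'}$, compatibly with $\Phi Q\simeq QT$.

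\begin{defn}
An \emph{algebraic lift} $(\La,C)$ of $G\in\D$ consists of:
\begin{enumerate}
\item[i.] an $e$-truncated object $\La\in\C$, with an equivalence $\La'\simeq P_eG$;
\item[ii.] an augmented complex $C\in\K_\La$, with an equivalence $\Phi C\simeq QG$ over $L_{\La'}$.
\end{enumerate}
The functor $P_e$ maps $\R(G)$ to the space of data (i). The fiber over $\La$ is the space of reduced $X\in\C_{/\La}$ with an equivalence $TX\simeq G$ over $\La'$. The functor $Q$ maps this fiber to the space of data (ii). We write $\R(G;\La,C)$ for the fiber of the latter map over $C$.
\end{defn}

Given an algebraic lift, we form the pullback
\begin{equation}\label{eV}
V=V(G,C):=\bK C\times_{t^\ast\bK QG}t^\ast G
\end{equation}
in $\C_{/\La}$. The map $\bK C\to t^\ast\bK QG$ represents $\Phi:\map(QX,C)\to\map(QTX,QG)$, with mapping spaces taken over $L_\La$ and $L_{\La'}$. The other map is $t^\ast$ of the unit of $G$.

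\begin{prop}\label{pV}
The projection $V\to\bK C$ is $(e+1)$-connected. The space $\R(G;\La,C)$ is equivalent to the space of maps $X\to V$ such that $X$ is reduced and the induced map $QX\to C$ is an equivalence.
\end{prop}

\begin{proof}
The projection is a pullback of $t^\ast G\to t^\ast\bK QG$, which is $(e+1)$-connected by \S\ref{saug}.

Let $\E$ be the fiber product of $\D_{/\La'}$ and $(\K_\La)_{/L_\La}$ over $(\K_{\La'})_{/L_{\La'}}$. By definition, $\R(G;\La,C)$ is the space of reduced $X$ with an equivalence $(TX,QX)\simeq(G,C)$ in $\E$. Mapping spaces in $\E$ are fiber products, so
$$\map(X,V)\simeq\map_{\E}((TX,QX),(G,C)),$$
naturally in $X$. A map on the right is an equivalence when both $TX\to G$ and $QX\to C$ are. If the second is an equivalence, then so is $QTX\to QG$, which is its image under $\Phi$. The first is then an equivalence by Corollary \ref{cwh}.
\end{proof}

\subsection{The comparison exact sequence}
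Given $X\in\C$, take $\La=P_eX$ and put $V(X):=V(TX,QX)$. This object is reduced, and there is a canonical map $X\to V(X)$. Define
$$\Gamma_nX:=\pi_{n+1}(V(X),X).$$
By \eqref{eV} we have $\pi_{n+1}(\bK QX,V(X))\cong t^\ast\Gamma^{\D}_nTX$. So the exact sequence of the triple $X\to V(X)\to\bK QX$ reads
\begin{equation}\label{eles}
\dotsb\to\Gamma^{\C}_{n+1}X\to t^\ast\Gamma^{\D}_{n+1}TX\to\Gamma_nX\to\Gamma^{\C}_nX\to t^\ast\Gamma^{\D}_nTX\to\dotsb.
\end{equation}
It ends with $t^\ast\Gamma^{\D}_{e+1}TX\to\Gamma_eX\to0$.

\section{Relative Postnikov systems}\label{cpost}

By Proposition \ref{pV}, the functor $T$ enters our problem only through the object $V$. In this section we therefore fix an augmented complex $C$ and an \emph{arbitrary} map $V\to\bK C$ in $\C_{/\La}$. Every $X\to V$ then comes with a map $QX\to C$ over $L_\La$.

\begin{defn}
Let $\R_\infty$ be the space of maps $X\to V$ with $X$ reduced and $QX\to C$ an equivalence. For $n\geq e-1$, an \emph{$n$-stage} is an $n$-truncated map $Y\to V$ with $Y$ reduced and $QY\to C$ $(n+2)$-connected. Let $\R_n$ be the space of $n$-stages.
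\end{defn}

\begin{lemma}\label{ltower}
Let $n\geq e-1$, and let $X\to V$ be a map with $X$ reduced and $QX\to C$ $(n+2)$-connected. Then $P_n(X/V)$ is an $n$-stage. Thus the spaces $\R_n$ form a tower, and its limit is $\R_\infty$.
\end{lemma}

\begin{proof}
Put $Y=P_n(X/V)$. The map $X\to Y$ is $(n+1)$-connected and $n+1\geq e$, so $Y$ is reduced. In the cofiber sequence
$$\cof(QX\to C)\to\cof(QY\to C)\to\cof(QX\to QY)[1]$$
the outer terms are $(n+3)$-connective. So is the middle term, and $Y$ is an $n$-stage.

By \S\ref{spost}, $\lim\R_n$ is the space of those $X\to V$ for which every $P_n(X/V)$ is an $n$-stage. We have just seen that it contains $\R_\infty$. Conversely, such an $X$ is reduced because $X\to P_e(X/V)$ is $(e+1)$-connected. The composite $QX\to QP_n(X/V)\to C$ is $(n+1)$-connected for every $n$, so it is an equivalence.
\end{proof}

\begin{lemma}\label{lbase}
If $V\to\bK C$ is $(e+1)$-connected, then $\R_{e-1}$ is contractible.
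\end{lemma}

\begin{proof}
Here $V$ is reduced. An $(e-1)$-truncated map of reduced objects is an equivalence, so we need only show that $V$ is an $(e-1)$-stage.

Both $QV\to L_\La$ and $\varepsilon$ are bijective on $H_i$ for $i\leq e$, and onto on $H_{e+1}$. The image of $H_{e+1}V\to H_{e+1}C$ contains the image of $\pi_{e+1}V$, which is $\pi_{e+1}\bK C=\ker H_{e+1}\varepsilon$. Hence $QV\to C$ is bijective on $H_i$ for $i\leq e$ and onto on $H_{e+1}$, as required.
\end{proof}

\subsection{The obstruction}
Let $Y$ be an $n$-stage. The complex $F:=\fib(QY\to C)$ is $(n+2)$-connective. Put $N(Y):=H_{n+2}F$, and let $\chi(Y)$ be the composite
$$C\to F[1]\to N(Y)[n+3].$$

\begin{prop}\label{pstep}
For every $n\geq e-1$, the fiber of $\R_{n+1}\to\R_n$ over $Y$ is equivalent to the space of null-homotopies of $\chi(Y)$. Every $Y'$ in this fiber has $\pi_{n+2}(Y,Y')\cong N(Y)$.
\end{prop}

\begin{proof}
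Write $N=N(Y)$. By uniqueness of the factorizations of \S\ref{spost}, the fiber is the space of $(n+1)$-connected and $(n+1)$-truncated maps $Y'\to Y$ such that $Y'$ is reduced and $QY'\to C$ is $(n+3)$-connected. By Proposition \ref{pkinv} we may write $Y'=Y_u$, with $u:QY\to M[n+2]$. We translate the last condition into one on $u$.

Let $D:=\cof(QY_u\to QY)$. It is $(n+2)$-connective, with $H_{n+2}D=M$ and $H_{n+3}D=0$. We have
$$\cof(QY_u\to C)\simeq\cof(F\oplus QY_u\to QY)\simeq\cof(F\to D).$$
This complex is $(n+4)$-connective exactly when $F\to D$ is bijective on $H_{n+2}$ and onto on $H_{n+3}$. The second requirement is vacuous. So the condition is:
\begin{equation}\label{econd}
\text{the restriction of $u$ to $F$ induces an isomorphism $N\to M$.}
\end{equation}

When $n+1=e$, Proposition \ref{pkinv} also requires $\pi_{e+1}Y\to M$ to be onto. This follows from \eqref{econd}. Indeed, the image of $N$ in $H_{e+1}Y$ maps to zero in $H_{e+1}C$, and hence in $H_{e+1}\La$, since $QY\to C$ is a map over $L_\La$. By \eqref{ehopf} it lies in the image of $\pi_{e+1}Y$.

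The fiber is therefore the space of all pairs $(M,u)$ satisfying \eqref{econd}. Using that isomorphism to identify $M$ with $N$, we obtain the fiber over the identity of the restriction map
$$\map(QY,N[n+2])\to\map(F,N[n+2])\simeq\Hom(N,N).$$
This is the space of extensions of $F\to N[n+2]$ to $QY$. Since $QY$ is the cofiber of $C[-1]\to F$, it is the space of null-homotopies of $\chi(Y)$. Finally, $\pi_{n+2}(Y,Y_u)=M\cong N$.
\end{proof}

\section{The fiber of a spherical functor}\label{cfib}

We return to a spherical functor $T$ and an algebraic lift $(\La,C)$ of $G$, and take $V$ as in \eqref{eV}. It remains to identify the coefficients.

\begin{lemma}\label{lcoef}
For every $n$-stage $Y$ there is a natural isomorphism $N(Y)\cong\Gamma_{n+1}Y$.
\end{lemma}

\begin{proof}
The map $Y\to V$ factors as $Y\to V(Y)\to V$. It is $n$-truncated, so $\pi_i(V,Y)=0$ for $i\geq n+2$. The exact sequence of the triple gives
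$$\pi_{n+3}(V,V(Y))\cong\pi_{n+2}(V(Y),Y)=\Gamma_{n+1}Y.$$
A fiber of $V(Y)_a\to V_a$ has the form $F_1\times_{F_3}F_2$, where $F_1$, $F_2$ and $F_3$ are fibers of
$$(\bK QY)_a\to(\bK C)_a,\qquad (TY)_{ta}\to G_{ta},\qquad(\bK QTY)_{ta}\to(\bK QG)_{ta}.$$
The map $QTY\to QG$ is the image of $QY\to C$ under $\Phi$, so it is $(n+2)$-connected. By Corollary \ref{cwh} so is $TY\to G$. Proposition \ref{phur} then says that $F_2\to F_3$ is $(n+3)$-connected. Its pullback $F_1\times_{F_3}F_2\to F_1$ is therefore bijective on $\pi_{n+2}$. This gives
$$\pi_{n+3}(V,V(Y))\cong\pi_{n+3}(\bK C,\bK QY)\cong N(Y).\qedhere$$
\end{proof}

Collecting these results, we obtain:

\begin{thm}\label{tmain}
Let $T:\C\to\D$ be any spherical functor between algebraic categories, and let $(\La,C)$ be an algebraic lift of $G\in\D$. Then $\R(G;\La,C)$ is the limit of the tower
$$\dotsb\to\R_{n+1}\to\R_n\to\dotsb\to\R_{e-1}\simeq\ast.$$
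For $Y\in\R_n$:
\begin{itemize}
\item The fiber of $\R_{n+1}\to\R_n$ over $Y$ is non-empty if and only if $\chi(Y)$ vanishes in $H^{n+3}(C;\Gamma_{n+1}Y)$.
\item In that case it is a torsor under $\map(C,\Gamma_{n+1}Y[n+2])$. Its components form a torsor under $H^{n+2}(C;\Gamma_{n+1}Y)$, and its $i$-th homotopy group is $H^{n+2-i}(C;\Gamma_{n+1}Y)$.
\end{itemize}
If $Y$ comes from a lift $X$, then $\Gamma_{n+1}Y\cong\Gamma_{n+1}X$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{pV} and Lemmas \ref{ltower} and \ref{lbase}. The fibers are described by Proposition \ref{pstep} and Lemma \ref{lcoef}. If $Y=P_n(X/V)$ for a lift $X$, then $V\simeq V(X)$, and Proposition \ref{pstep} gives
$$N(Y)\cong\pi_{n+2}(Y,P_{n+1}(X/V))\cong\pi_{n+2}(V,X)=\Gamma_{n+1}X.\qedhere$$
\end{proof}

\begin{cor}\label{cdim}
Suppose that $H^i(C;M)=0$ for all $M$ and all $i>d$. If $n\geq\max(d-2,e-1)$, then $\R(G;\La,C)\to\R_n$ is $(n+2-d)$-connected. In particular, every such $n$-stage comes from a lift.
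\end{cor}

\begin{proof}
By the theorem, $\R_{m+1}\to\R_m$ is $(m+2-d)$-connected for all $m\geq n$. Now pass to the limit.
\end{proof}

\begin{cor}\label{cspecial}
Let $e=0$, and suppose that $\pi_0T$ is an equivalence on $\Pi$-algebras. Then every $G\in\D$ has an algebraic lift, unique up to contractible choice, so $\R(G)\simeq\lim\R_n$. Moreover $V\simeq UG$, $\Gamma_nX\cong\pi_{n+1}(UTX,X)$, and $H^\ast(C;-)\cong H^\ast(G;-)$.
\end{cor}

\begin{proof}
The groupoid of choices for $\La$ is contractible, and $t^\ast$ is an equivalence from $\Pi$-algebras over $\La'$ to $\Pi$-algebras over $\La$. It is therefore an equivalence on modules and on torsors.

So $\Phi$ is an equivalence which commutes with homology. By \S\ref{saug}, the map $\Phi L_\La\to L_{\La'}$ induces an equivalence on $\map(-,M[1])$ for every $M$. Letting $M$ range over the injective modules, we see that it is bijective on $H_0$ and $H_1$, and hence an equivalence. Thus $\Phi$ is also an equivalence on augmented complexes, which determines $C$. The map $\bK C\to t^\ast\bK QG$ in \eqref{eV} is then an equivalence, and the remaining claims follow.
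\end{proof}

Applied to $\A\to\ho\A$, this argument shows that for $e=0$ the complex $L_\La$ depends only on the ordinary category of $\Pi$-algebras.

\begin{remark}\label{rsecond}
In the situation of Corollary \ref{cspecial}, $\Gamma_nX$ is the group defined in \cite[\S4]{Bl}. If $Y$ is the $n$-stage of a lift $X$, then $\pi_{n+1}Y$ is the image of $\pi_{n+1}X\to\pi_{n+1}G$. So $P_{n+1}Y$ is the modified Postnikov section of \cite[\S5]{Bl}.

The second class in \cite[Thm.~6.8]{Bl} is the $k$-invariant built on that section. It corresponds to the map $u$ of Proposition \ref{pstep}, which is determined by the null-homotopy of $\chi(Y)$, and it cannot be chosen freely. For instance, let $T$ be the chain functor on simply-connected spaces, and $G=TS^2$. At the step $n=0$ the second class lies in the ordinary cohomology group $H^4(\mathbb CP^\infty;\bZ)$, and only a generator leads to a lift.
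\end{remark}

\subsection{Other left adjoints}
Suppose that $T:\C\to\D$ preserves colimits, but not necessarily models. It still preserves reduced objects, but $QT$ need not factor through $Q$.

Let $\mathcal S_\La$ be the stabilization of $\C_{/\La}$. It consists of the presheaves of spectra on $\A_{/\La}$ which take finite coproducts to products. Every colimit-preserving functor from $\C_{/\La}$ to a presentable stable category factors uniquely through $\Sigma^\infty_+:\C_{/\La}\to\mathcal S_\La$ \cite[1.4.4.5]{L2}. Write $Q=J\Sigma^\infty_+$ and $QT=\Psi\Sigma^\infty_+$.

A \emph{stable lift} of $G$ consists of $\La$ with $\La'\simeq P_eG$, a connective $E\in\mathcal S_\La$, an augmentation of $C:=JE$, and an equivalence $\Psi E\simeq QG$. Every lift $X$ induces one, with $E=\Sigma^\infty_+X$.

\begin{prop}\label{pleft}
The space of lifts of $G$ inducing a given stable lift is the limit of a tower $(\R_n)_{n\geq e-1}$ in which $\R_{e-1}$ is an $e$-type. The fiber of $\R_{n+1}\to\R_n$ over $Y$ is the space of null-homotopies of $\chi(Y):C\to N(Y)[n+3]$.
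\end{prop}

\begin{proof}
Consider the category of tuples consisting of $G'\in\D_{/\La'}$, $E'\in\mathcal S_\La$, a map $JE'\to L_\La$, and an equivalence $\Psi E'\simeq QG'$. The functor $X\mapsto(TX,\Sigma^\infty_+X)$ to this category preserves colimits, so it has a right adjoint. Let $V$ be its value at $(G,E)$. The counit gives a map $V\to\bK C$. The space in question is that of maps $X\to V$, with $X$ reduced, for which $TX\to G$ and $\Sigma^\infty_+X\to E$ are equivalences.

If $E'\neq0$ is connective, with lowest homotopy module $M$ in degree $m$, then it has a non-zero map to the Eilenberg--Mac~Lane spectrum $\Sigma^mHM$. The latter is the value at $M[m]$ of the right adjoint of $J$, so $JE'\neq0$. Thus $J$ detects equivalences of connective objects.

Hence if $QX\to C$ is an equivalence, so is $\Sigma^\infty_+X\to E$. Applying $\Psi$ and Corollary \ref{cwh}, so is $TX\to G$. Our space is therefore $\R_\infty$, and Lemma \ref{ltower} and Proposition \ref{pstep} apply. Finally, $\R_{e-1}$ is a space of $(e-1)$-truncated objects of $\C_{/V}$, so it is an $e$-type.
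\end{proof}

\section{Applying the theory}\label{capp}

In the examples we take $e=0$. We write $\Gamma^W_i$ for the classical groups of \cite{W}, in their usual grading. For a simply-connected space $X$ we have $\Gamma^W_2X=0$ and $\Gamma^W_3X=\gamma(\pi_2X)$, where $\gamma$ is Whitehead's quadratic functor.

\subsection{Rationalization}
Let $T$ be the rationalization of simply-connected spaces, with wedges of ordinary and of rational $2$-spheres as models. This case is explicitly outside the theory of \cite{Bl}; see \S7.2 there.

Here $QX$ is the reduced singular chain complex, shifted down by two. An algebraic lift of $G$ amounts to a $2$-connective complex $\tilde C=C[2]$ of abelian groups with an equivalence $\tilde C\otimes\bQ\simeq\tilde C_\ast(G)$. The sequence \eqref{eles} becomes
$$0\to\Gamma^W_{n+3}X\otimes\bQ/\bZ\to\Gamma_nX\to\operatorname{Tors}\Gamma^W_{n+2}X\to0.$$
So Theorem \ref{tmain} classifies the spaces with given rationalization and given integral chains by cohomology with torsion coefficients. The obstructions lie in $H^{n+5}(\tilde C;\Gamma_{n+1}Y)$, the first of them in $H^4(\tilde C;\gamma(H_2\tilde C)\otimes\bQ/\bZ)$.

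Every step can be the one that fails. Let $G=(S^2\times S^b)_{\bQ}$ with $b\geq2$. Let $\tilde C$ be the lattice in its reduced homology spanned by the two spheres and half the fundamental class. The inclusion of $S^2\vee S^b$ gives a map to $V$ whose chain map to $C$ is $(b-1)$-connected. So a $(b-3)$-stage exists, by Lemma \ref{ltower}. There is no lift, since a product of integral cohomology classes would take the value $1/2$ on an integral homology class. By Corollary \ref{cdim}, with $d=b$, there is no $(b-2)$-stage.

\subsection{Suspension}
Let $T=\Sigma$, from pointed connected spaces to simply-connected spaces. Then $\La$ is the fundamental group $\pi$. The complex $QX$ is the chain complex of the universal cover $\tilde X$ relative to the fiber over the base point, shifted down by one, and $\Phi=\bZ\otimes^L_{\bZ\pi}-$. The sequence \eqref{eles} reads
$$\dotsb\to\Gamma^W_{n+3}\Sigma X\to\Gamma_nX\to\Gamma^W_{n+1}\tilde X\to\Gamma^W_{n+2}\Sigma X\to\dotsb.$$
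The theorem classifies all connected desuspensions of $G$, with no restriction on $\pi$ or on its action. We have $\Gamma_0X=\gamma(\pi^{\mathrm{ab}})$, so the first obstruction lies in the ordinary cohomology group $H^4(G;\gamma(\pi^{\mathrm{ab}}))$. By Corollary \ref{cdim} it is the only one when $C$ is a projective complex in degrees $\leq2$, as it is for a $3$-dimensional space.

\subsection{Base change and diagrams}\label{sdiag}
For any map $R\to S$ of commutative rings, $S\otimes^L_R-$ is a spherical functor on simplicial commutative algebras. Here $QX=\pi_0X\otimes^L_XL_{X/R}$, and the algebraic problem is to descend $\pi_0G$ and the augmented complex $QG$.

For a small category $I$, the diagram category $\C^I$ is algebraic, and it is spherical if $\C$ is. Its models are the finite coproducts of free diagrams on models of $\C$. If $T$ is spherical, so is $T^I$. Hence Theorem \ref{tmain} also governs the lifting of maps and of arbitrary diagrams.

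\subsection{Sharpness}\label{slimits}
Two natural strengthenings of Theorem \ref{tmain} are false.

First, the complex $C$ cannot be dispensed with. Let $T=(\bF_p\times\bQ)\otimes^L_{\bZ}-$ on $0$-connective complexes. Since $\bZ\to\bF_p\times\bQ$ is a ring epimorphism, the $\Pi$-algebras of $\D$ form a full subcategory of those of $\C$, as is required in \cite[\S4]{Bl}. Take $G=\bF_p$. Then $\pi_0G$ lifts to $\bZ/p$, and $H^i(G;M)=0$ for all $i>0$ and all $M$. Yet $G$ has no lift $X$. For $H_0X$ would be a torsion group, and it would have no $p$-torsion because $H_1(X\otimes^L\bF_p)=0$. This contradicts $H_0X\otimes\bF_p\neq0$.

Second, two consecutive steps cannot be merged into a single linear one. Let $T=H\bZ\otimes-$, from connective spectra to complexes. Let $X=S^m\vee S^{m+1}\vee S^{m+2}$ with $m\geq0$, and $G=TX$. Corollary \ref{cspecial} applies, and $\Gamma_jX=0$ for $j\leq m$, so $\R_m\simeq\ast$. By Corollary \ref{cdim}, the map $\R(G)\to\R_{m+2}$ is $2$-connected. The group $\pi_1(\R(G),X)$ maps onto the group of self-equivalences of $X$ which induce the identity on homology. The two self-equivalences defined by $\eta:S^{m+1}\to S^m$ and $\eta:S^{m+2}\to S^{m+1}$ do not commute, because $\eta^2\neq0$. So the fiber of $\R_{m+2}\to\R_m$ has a non-abelian fundamental group. It is therefore not the space of null-homotopies of a class in any cohomology theory.

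\end{document}
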